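# On the tricanonical map of varieties of Albanese fiber dimension one

Claude

*Autonomous unpublished manuscript*

This paper determines which pluricanonical maps are birational for all varieties of general type whose Albanese map has one-dimensional fibers. The tricanonical map was the one case left open, and we settle it in every dimension.

We work over $\mathbb C$. Let $X$ be a smooth projective variety of general type of dimension $n$, with Albanese map $a:X\to A$. The number $n-\dim a(X)$ is the *Albanese fiber dimension* of $X$. Put
$$V^0(\omega_X)=\{P\in \operatorname{Pic}^0(X)\mid H^0(X,K_X+P)\neq 0\}.$$

In fiber dimension zero, $|3K_X+\alpha|$ is birational for every $\alpha\in\operatorname{Pic}^0(X)$. This is due to Jiang, Lahoz and Tirabassi [JLT], following work of Chen and Hacon. For irregular surfaces, the birationality of $|3K_X|$ goes back to Bombieri [Bo]. In fiber dimension one and for arbitrary $n$, the best general result is the following theorem of Jiang and Sun, which improves a bound in [CH].

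**Theorem 0** ([JS]). *Suppose $X$ has Albanese fiber dimension one. Then:*

*(i) the translates through the origin of the components of $V^0(\omega_X)$ generate $\operatorname{Pic}^0(X)$;*

*(ii) $|4K_X+\alpha|$ is birational for every $\alpha\in\operatorname{Pic}^0(X)$.*

Jiang and Sun expected $|3K_X|$ to be birational too, and observed that it is when $V^0(\omega_X)=\operatorname{Pic}^0(X)$. Later, $|3K_X+\alpha|$ was shown to be birational for *general* $\alpha$ when the Albanese fibers have genus two (Y. Chen [ChY]) or are non-hyperelliptic (Jiang [J]). These results leave out $|3K_X|$ itself. The difficulty is that $V^0(\omega_X)$ may be a union of proper translated subtori, so only very special twists of $2K_X$ can be multiplied into $3K_X$. We prove the expected statement for all fibers and all twists.

**Theorem 1.** *Let $X$ be a smooth projective variety of general type of Albanese fiber dimension one. Then $|3K_X+\alpha|$ defines a birational map for every $\alpha\in\operatorname{Pic}^0(X)$. In particular, the tricanonical map of $X$ is birational.*

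**Corollary 2.** *Let $X$ be a smooth projective variety of general type with $\dim a(X)\ge \dim X-1$. Then $|mK_X+\alpha|$ is birational for all $m\ge3$ and all $\alpha\in\operatorname{Pic}^0(X)$.*

The bound is optimal in every dimension $n\geq 2$. The bicanonical map is not birational when the Albanese fibers have genus two. This happens for the product of a minimal surface with $p_g=q=1$, $K^2=2$ and any number of curves of genus at least two.

Section 2 shows how to transfer non-vanishing from special twists to arbitrary ones. In Section 3 we suppose that the tricanonical map factors through a cover $X\to Z$ of degree at least two. We find a positive divisor on $Z$ whose pull-back is contained in a twist of $2K_X$, and reach a contradiction through the trace map. Splitting by the trace is used as in [JLT]. When $Z$ is ruled, we must also lift sections from divisors that dominate $a(X)$.

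## 1. Preliminaries

### 1.1 Convention

From now on $X$ is as in Theorem 1, and $K=K_X$. Line bundles are often written additively. For an abelian variety $B$ we put $\hat B=\operatorname{Pic}^0(B)$. Line bundles on $B$ and their pull-backs get the same name. We replace varieties by higher smooth models whenever convenient; this does not change twisted pluricanonical sections.

A prime divisor is *horizontal* if it dominates $a(X)$. We assume that the map $\pi:X\to X_c$ to the canonical model [BCHM] is a morphism, and write $K=\pi^*K_{X_c}+J$ with $J\ge0$ exceptional. Since $a$ factors through $X_c$, no horizontal divisor is $\pi$-exceptional.

### 1.2 Vanishing theorems

We use the Kawamata–Viehweg theorem in Kollár's form [Ko, 10.15, 10.19].

**Theorem 1.1.** *Let $\mu:V\to W$ be a surjective morphism of smooth projective varieties. Let $L$ be a line bundle with $L\equiv\mu^*N+\Delta$, where $N$ is a nef and big $\mathbb Q$-divisor and $\Delta\ge0$ has simple normal crossing support and $\lfloor\Delta\rfloor=0$. Then $H^i(W,\mu_*\mathcal O(K_V+L))=0$ for $i>0$.*

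A sheaf $\mathcal F$ on an abelian variety $B$ is $IT_0$ if $H^i(\mathcal F\otimes P)=0$ for all $i>0$ and all $P\in\hat B$. A non-zero $IT_0$ sheaf has a non-zero section. A map of $IT_0$ sheaves that is bijective on every $H^0(\,\cdot\otimes P)$ is an isomorphism [Mu].

**Corollary 1.2.**

*(i) In Theorem 1.1, let $b:W\to B$ be a morphism to an abelian variety. Then $b_*\mu_*\mathcal O(K_V+L)$ is $IT_0$. So each of its non-zero direct summands has a non-zero section.*

*(ii) If $q:X\to B$ is a morphism to an abelian variety, $m\ge2$ and $\beta\in\hat A$, then $q_*\mathcal O(mK+\beta)$ is $IT_0$. The number $h^0(mK+\beta)$ is positive and independent of $\beta$.*

*Proof.* For (i), twisting by a sufficiently ample bundle on $B$ shows that the higher direct images under $b$ vanish. Now twist by $P\in\hat B$. For (ii), apply (i) to $L=(m-1)K+\beta-\lfloor (m-1)J\rfloor$, and note that $a_*\omega_X^m\ne0$. ∎

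### 1.3 Generic vanishing

A sheaf $\mathcal F$ on $B$ is *GV* (resp. *M-regular*) if, for each $i>0$, the locus $\{P\mid H^i(\mathcal F\otimes P)\neq0\}$ has codimension at least $i$ (resp. $i+1$).

**Fact 1.3.**

*(i) If $H^i(\lambda^*\mathcal F\otimes H)=0$ for all $i>0$, all isogenies $\lambda:B'\to B$ and all ample $H$ on $B'$, then $\mathcal F$ is GV. A non-zero GV sheaf has a non-zero section after some twist by $\hat B$* [Ha].

*(ii) If $q:V\to B$ is a morphism from a smooth projective variety and $\Delta$ is a reduced simple normal crossing divisor, then $q_*\mathcal O(K_V+\Delta)$ is GV* [PS]. *Passing to an étale cover, the same holds after a twist by a torsion line bundle.*

*(iii) A non-zero M-regular sheaf $\mathcal G$ is ample* [De], *and $H^0(\mathcal G\otimes P)\ne0$ for all $P$. For every dense open $U\subset\hat B$, the map $\bigoplus_{P\in U}H^0(\mathcal G\otimes P)\otimes P^{-1}\to\mathcal G$ is surjective* [PP].

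### 1.4 The decomposition of $a_*\omega_X$

Over the smooth locus of a family of curves, the direct image of the canonical sheaf is the canonical sheaf of the base tensored with the Hodge bundle. A section extends across the remaining locus exactly when it is locally square integrable. Orthogonal projection preserves this condition. Hence every complex sub-variation of Hodge structure of $R^1$ determines a direct summand of the direct image.

We need the Chen–Jiang decomposition [CJ] in the following form.

**Theorem 1.4** ([PPS, Theorems A, D, 7.1, Corollary 7.3, Lemma 15.1]).

*(i) For any morphism $u:V\to B$ from a smooth projective variety, $u_*\omega_V$ is a direct sum of torsion twists of pull-backs of M-regular sheaves under quotients of $B$ with connected fibers.*

*(ii) One can write*
$$a_*\omega_X=\bigoplus_{i=1}^r p_i^*\mathcal G_i\otimes\gamma_i^{-1},$$
*where $p_i:A\to B_i$ is surjective with connected fibers, $\mathcal G_i\neq0$ is M-regular and $\gamma_i\in\hat A$ is torsion. The $i$-th summand is determined by a complex sub-variation $\mathbb H_i$ of $R^1a_*\mathbb C$ on a dense open subset of $a(X)$. Up to a character of finite order, $\mathbb H_i$ is pulled back by $p_i$.*

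Put $q_i=p_i\circ a$ and $T_i=\gamma_i+\hat B_i$, so that $V^0(\omega_X)=\bigcup T_i$. Each summand has support $a(X)$, so $a(X)$ is invariant under $\ker p_i$.

After blowing up, the image of $q_i^*\mathcal G_i\to\omega_X\otimes\gamma_i$ is a line bundle
$$L_i=K+\gamma_i-R_i,$$
where $R_i\ge0$ has simple normal crossing support. Thus $L_i$ is the pull-back of the ample bundle $\mathcal O(1)$ under a morphism $X\to\mathbb P(\mathcal G_i)$. Also $|L_i+P|\neq\emptyset$ for all $P\in\hat B_i$.

## 2. Lemmas

**Lemma 2.1.** *Let $q:V\to B$ be a morphism from a smooth projective variety to an abelian variety. Let $R\geq 0$ be a divisor that is big on the components of a general fiber. Suppose there is $\gamma\in\operatorname{Pic}^0(V)$ with $H^0(K_V+\gamma+P)\ne0$ for all $P\in\hat B$. Then*
$$H^0(K_V+R_{\rm red}+\beta)\neq0\quad\text{for all }\beta\in\operatorname{Pic}^0(V).$$

*Proof.* Choose $H$ ample on $B$ with $R+H$ big. We may blow up $V$ and pull back $R$. So we may write $R+H\sim_{\mathbb Q}N+G$, with $N$ nef and big, $G\ge0$, and $R+G$ having simple normal crossing support. For small $\epsilon>0$, the divisor $R^\flat=\lceil\epsilon(R-G)\rceil$ does not depend on $\epsilon$, and $0\le R^\flat\le R_{\rm red}$.

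Let $B'\to B$ be an isogeny and $H'$ an ample bundle on $B'$. For small $\epsilon$, the class
$$\epsilon(R-G)+H'\equiv\epsilon N+(H'-\epsilon H)$$
is nef and big on $V\times_BB'$. So $K_V+R^\flat+\beta+H'$ has no higher cohomology there. It follows that $R^jq_*\mathcal O(K_V+R^\flat+\beta)=0$ for $j>0$, and that $q_*\mathcal O(K_V+R^\flat+\beta)$ is GV. Therefore, for each $\beta$ and general $P\in\hat B$,
$$h^0(K_V+R^\flat+\beta+P)=\chi(K_V+R^\flat).$$
Taking $\beta=\gamma$ shows that this number is positive. Semicontinuity in $P$ finishes the proof. ∎

**Lemma 2.2.** *For each $i$ and each $\beta\in\hat A$, there is $P\in\hat B_i$ with $H^0(2K-L_i+\beta+P)\ne0$.*

*Proof.* Drop the index $i$. It suffices to show that the closed set
$$S=\{\beta\in\hat A\mid H^0(K+R+\beta+P)\ne0\text{ for some }P\in\hat B\}$$
is all of $\hat A$.

Choose an isogeny $\tilde A\to A$ killing $\gamma$ and the character in Theorem 1.4(ii). Put $\tilde X=X\times_A\tilde A$. Let $V$ be a component of a general fiber of $\tilde X\to B$. It is of general type. It maps, with one-dimensional general fibers, onto a coset of an abelian subvariety of $\tilde A$, say of dimension $k$. Let $\eta$ be a non-zero invariant $k$-form on this coset.

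On the coset, $\mathbb H$ is constant and $p^*\mathcal G$ is a trivial bundle. By the global invariant cycle theorem [Dl], the flat sections of $\mathbb H$ of type $(1,0)$ come from holomorphic $1$-forms $\vartheta$ on the preimage of the coset. The forms $\vartheta\wedge\eta$ are sections of the trivial bundle that generate it generically, so they span its sections. Consequently $L|_V$ is generated by wedge products of $k+1$ holomorphic $1$-forms. In particular, $V$ has maximal Albanese dimension.

Let $V'\subset\operatorname{Alb}(V)$ be the image of $V$, and let $A_0$ be the identity component of its stabilizer. Consider $u:V\to B_0=\operatorname{Alb}(V)/A_0$. A component $G$ of a general fiber is generically finite over a coset of $A_0$, so $p_g(G)>0$. Thus $u_*\omega_V$ is non-zero and torsion-free on $V'/A_0$. This support has finite stabilizer, so $u_*\omega_V$ is M-regular by Theorem 1.4(i). Hence $H^0(K_V+P)\ne0$ for all $P\in\hat B_0$.

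The Gauss map of $V'$ is constant on cosets of $A_0$. So all wedge products of $k+1$ holomorphic $1$-forms are proportional along $G$. Therefore $L|_G$ is trivial, and $R|_G\equiv K_G$ is big. Lemma 2.1 gives
$$H^0(V,K_V+R_{\rm red}|_V+\beta)\ne0\quad\text{for all }\beta\in\hat A.$$

Now let $\beta$ be torsion. The direct image of $\mathcal O_{\tilde X}(K_{\tilde X}+R_{\rm red}+\beta)$ on $B$ is non-zero and GV. So it has a section after some twist. This means that $\beta+\tau\in S$ for some $\tau$ in the finite kernel of $\hat A\to\operatorname{Pic}^0(\tilde A)$. Finitely many translates of $S$ thus contain all torsion points. Hence $S=\hat A$. ∎

The analogue of the next lemma for the whole of $\hat A$ is in [JS, §5], and the case of a general coset appears in [J, §3]. We need it for every coset. The endomorphism attached to a moving fixed divisor is an idea of [BLNP]; see also [CCCJ, §4].

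**Lemma 2.3.** *Suppose $T_i$ is an irreducible component of $V^0(\omega_X)$, and let $\beta\in\hat A$. For general $x\in X$, the set*
$$\{P\in\hat B_i\mid x\in\operatorname{Bs}|2K+\beta+P|\}$$
*is empty or has codimension at least two in $\hat B_i$.*

*Proof.* Drop the index $i$. By Corollary 1.2, the spaces $H^0(2K+\beta+P)$ form a non-zero vector bundle on $\hat B$. Consider the relative base scheme in $X\times\hat B$. It contains no fiber $X\times\{P\}$. Let $\mathcal D$ be the sum, with multiplicities, of its divisorial components that dominate $X$. These also dominate $\hat B$. Suppose that $\mathcal D\ne0$.

Each fiber $D_P$ of $\mathcal D$ is contained in the fixed part of $|2K+\beta+P|$, so $h^0(D_P)=1$. Write $D_P\sim D_0+\phi(P)$, where $\phi:\hat B\to\hat A$ is a homomorphism. It is non-zero because $D_P$ moves.

*We first show that $\phi(\hat B)\subset\hat B$.* By Lemma 2.2 there are $P_0\in\hat B$ and $0\neq t\in H^0(2K-L+\beta+P_0)$. Then
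$$|L+P-P_0|+\operatorname{div}t\subset|2K+\beta+P|.$$
For general $P$, the divisors $D_P$ and $\operatorname{div}t$ have no common component. Hence
$$H^0(K+\gamma+P-P_0-D_P)\neq0 \tag{2.1}$$
for general $P$, and so for all $P$. Adding $D_{P'}$ for $P'\in\hat B$ gives $T+\phi(\hat B)\subset V^0(\omega_X)$. Since $T$ is a component, $\phi(\hat B)\subset\hat B$.

*Next we show that $\phi^2=\phi$.* Near a general point $P_1$, choose a holomorphic family $D_P+N_P\in|2K+\beta+P|$ such that $N_{P_1}$ and $D_{P_1}$ have no common component. For small $w\in\hat B$, put $u=w-\phi w$ and $v=-\phi w$. Then
$$D_{P_1+u}+N_{P_1+v}\in|2K+\beta+P_1|,$$
so this divisor contains $D_{P_1}$. This forces $D_{P_1}\le D_{P_1+u}$. The two are numerically equivalent, hence equal. Thus $\phi u=0$, and $\phi^2=\phi$.

Put $\hat C=\phi(\hat B)\neq0$. Let $c:X\to C$ be the map to the dual abelian variety, and $\mathcal P$ the Poincaré bundle. Since $\phi$ is the identity on $\hat C$, the seesaw principle gives
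$$\mathcal O(\mathcal D)|_{X\times\hat C}\cong\big(\mathcal O(D_0)\boxtimes\Theta\big)\otimes(c\times 1)^*\mathcal P$$
for a line bundle $\Theta$ on $\hat C$. For $x\notin D_0$, the bundle $\Theta\otimes\mathcal P_{c(x)}$ has a section that does not vanish at the origin. If $\Theta$ were not ample, it would be numerically trivial on a non-zero abelian subvariety $\hat C_0$. Then $\Theta\otimes\mathcal P_{c(x)}$ would be trivial on $\hat C_0$ for all such $x$, and $X\to C_0$ would be constant. This is impossible, so $\Theta$ is ample.

Let $\mathcal S$ be the dual of the Fourier–Mukai transform of $\Theta$. By [Mu], $\mathcal S$ is an $IT_0$ bundle on $C$ with $h^0(\mathcal S\otimes P)=1$. Its pull-back by the isogeny $\hat C\to C$ defined by $\Theta$ is a direct sum of copies of an ample line bundle $\Theta'$.

The equation of $\mathcal D$ is a map $\mathcal S\to c_*\mathcal O(D_0)$. It sends a generator of $H^0(\mathcal S\otimes P)$ to an equation of $D_P$. Put $W=H^0(2K+\beta-D_0)$, and consider the product map
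$$\mathcal S\otimes W\longrightarrow c_*\mathcal O(2K+\beta).$$
It is injective on each $H^0(\,\cdot\otimes P)$. It is then bijective there, since $\dim W=h^0(2K+\beta)$. Both sheaves are $IT_0$, so the map is an isomorphism.

Let $X'$ be a component of $X\times_C\hat C$. The isomorphism gives
$$H^0(X',2K_{X'}+\beta-\Theta'+P)=0\quad\text{for }0\ne P\in\operatorname{Pic}^0(\hat C).\tag{2.2}$$
On the other hand, $D_0-\Theta'$ is effective on $X'$. By (2.1), $K_{X'}+\gamma'\sim\Theta'+R'$ for some $R'\ge0$ and $\gamma'\in\operatorname{Pic}^0(X')$. The hypotheses of Lemma 2.1 hold for $X'\to\hat C$, $R'$ and $\gamma'$. So every $\operatorname{Pic}^0(X')$-twist of $2K_{X'}-\Theta'$ has a non-zero section. This contradicts (2.2). ∎

The last lemma lifts sections by the $\mathbb Q$-divisor method, as in [ChM, Proposition 3.1]. Here we restrict to a horizontal divisor, where non-vanishing is automatic.

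**Lemma 2.4.** *Let $\Delta\equiv2K$ be an effective $\mathbb Q$-divisor, and let $E$ be a horizontal prime divisor with $\operatorname{ord}_E\Delta>1$. For each $\alpha\in\hat A$ there is $s\in H^0(3K+\alpha)$ that does not vanish along $E$, but vanishes along every horizontal prime divisor $E'\neq E$ with $\operatorname{ord}_{E'}\Delta\ge\operatorname{ord}_E\Delta$.*

*Proof.* We may assume that $\Delta+J$ has simple normal crossing support. Put
$$c=1/\operatorname{ord}_E\Delta,\qquad \Psi=c\Delta+2(1-c)J,\qquad N=3K+\alpha-\lfloor\Psi\rfloor .$$
Then $\operatorname{ord}_E\Psi=1$ and
$$N\equiv K+\{\Psi\}+2(1-c)\pi^*K_{X_c}.$$
So $H^1(X,N)=0$. The class $\pi^*K_{X_c}|_E$ is nef and big, and $E\to A$ is generically finite. By adjunction and Corollary 1.2, $H^0(E,(N+E)|_E)\neq0$. Lift a non-zero element to $H^0(X,N+E)$. As a section of $3K+\alpha$, the lift has the required properties. ∎

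## 3. Proof of the main theorem

*Proof of Theorem 1.* Suppose that the map $\varphi$ given by $|3K+\alpha|$ is not birational. We obtain a contradiction in four steps.

**Step 1. Each map $X\to\mathbb P(\mathcal G_i)$ factors rationally through $\varphi$.**

Let $(x,y)$ be a general point of a component of the fiber square of $\varphi$ that dominates the image of $\varphi$. Each of $x,y$ is a general point of $X$. We must show that they have the same image in $\mathbb P(\mathcal G_i)$.

Choose a component $T_j$ of $V^0(\omega_X)$ containing $T_i$. For $P\in\hat B_j$ we have
$$H^0(K+\gamma_j+P)\cdot H^0(2K+\alpha-\gamma_j-P)\subset H^0(3K+\alpha).\tag{3.1}$$
The evaluations at $x$ and $y$ are proportional on $H^0(3K+\alpha)$. For general $P$, the first factor in (3.1) has a section vanishing at neither point. So the two evaluations are proportional on the second factor.

The second factors form a vector bundle $\mathcal E$ on $\hat B_j$, with evaluation maps
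$$e_x:\mathcal E\to\mathcal P^{-1}_{q_j(x)},\qquad e_y:\mathcal E\to\mathcal P^{-1}_{q_j(y)} .$$
These maps have the same kernel. By Lemma 2.3 they are surjective outside codimension two. Their targets are therefore isomorphic. So $q_j(x)=q_j(y)$, and $e_x$ is a constant multiple of $e_y$. Since $\hat B_i\subset\hat B_j$, we also have $q_i(x)=q_i(y)$.

Now let $\gamma_j+P$ be general in $T_i$. Then $e_x$ and $e_y$ are non-zero at $P$. By (3.1), the evaluations at $x$ and $y$ on $H^0(K+\gamma_j+P)$ differ by a factor independent of $P$. By Fact 1.3(iii), $x$ and $y$ define the same quotient of the fiber of $\mathcal G_i$. This proves Step 1.

**Step 2. Construction of a divisor on a quotient of $X$.**

Put $A'=\prod B_i$ and $a'=(q_i):X\to A'$. By Theorem 0(i), the map $A\to A'$ is finite, and every element of $\hat A$ is pulled back from $A'$. We regard such elements as bundles on $A'$. Let $f:X\to Y$ be a smooth model of the Stein factorization of $a'$. Its general fiber $F$ is a curve of genus at least two.

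There is a generically finite morphism $h:X\to Z$ of smooth projective varieties, of degree $d\ge2$, such that
$$\text{all ratios of sections of }3K+\alpha\text{ lie in }\mathbb C(Z).\tag{3.2}$$
Indeed, if $\varphi$ is generically finite, take a model of its image. Otherwise, by Step 1, $\varphi$ factors through $f$. In that case take $\mathbb C(Z)=\mathbb C(Y)(u)$ for any function $u$ that is non-constant on $F$.

By Step 1 we may assume that there are morphisms $Z\to\mathbb P(\mathcal G_i)$. Let $M_i$ be the pull-back of $\mathcal O(1)$ to $Z$, so that $h^*M_i=L_i$. Let $f':Z\to Y'$ be a smooth model of the Stein factorization of $Z\to A'$, with general fiber $F'$. A prime divisor on $Z$ is called horizontal if it dominates $Y'$.

If $F'$ is rational, we replace $\mathbb C(Z)$ by its compositum with $\mathbb C(Y)$. This is still a proper subfield of $\mathbb C(X)$, because $F$ is not rational. So *we may assume that $Y'=Y$ whenever $F'\cong\mathbb P^1$*.

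Fix $\gamma\in V^0(\omega_X)$ and $0\neq\theta\in H^0(K+\gamma)$, and put $\beta=\alpha-\gamma$. By Lemma 2.2, there are $P_i\in\hat B_i$ and non-zero sections
$$t_i\in H^0(X,2K+\beta-L_i-P_i),\qquad\sigma_i\in H^0(Z,M_i+P_i).$$
Put $\tau_i=t_i\,h^*\sigma_i\in H^0(2K+\beta)$. Applying (3.2) to the sections $\theta\tau_i$ gives $\tau_i/\tau_1\in\mathbb C(Z)$. Hence
$$\operatorname{div}t_i-\operatorname{div}t_1=h^*N_i',\qquad N_i'=\operatorname{div}(\tau_i/\tau_1)-\operatorname{div}\sigma_i+\operatorname{div}\sigma_1 .$$

Blow up $Z$ so that $\sum_i\mathcal O(-N_i')$ is invertible, say equal to $\mathcal O(-N')$. The divisors $N_i=N_i'-N'$ are effective and have no common point. The class $M=M_i+P_i+N_i$ and the divisor $D=\operatorname{div}t_i-h^*N_i$ do not depend on $i$. Since the $N_i$ have no common point, $M$ is nef and $D$ is effective. We have
$$2K+\beta\sim h^*M+D,\qquad\operatorname{div}\tau_i=h^*(\operatorname{div}\sigma_i+N_i)+D.\tag{3.3}$$

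Put $m=M\cdot F'$. We have $rM\equiv\sum M_i+\sum N_i$, and $\sum M_i$ is pulled back from an ample class on $\prod\mathbb P(\mathcal G_i)$, which maps to $A'$. This has three consequences.

(a) If $\Gamma\subset Z$ is a horizontal prime divisor contained in no $N_i$, then $M|_\Gamma$ is big.

(b) If $m>0$, then $M$ is big.

(c) If $m=0$, then $M$ is the pull-back of a nef and big divisor on a model of $Y'$. Indeed, $M_i\cdot F'=N_i\cdot F'=0$, so the maps to $\mathbb P(\mathcal G_i)$ and the functions $\tau_i/\tau_1$ descend to $Y'$. The construction of $M$ can then be carried out there.

By (3.3), sections of $3K+\alpha$ are the rational sections of $K_X+h^*(M+\gamma)$ with poles bounded by $D$. They have traces, which are rational sections of $K_Z+M+\gamma$. The trace is $\mathbb C(Z)$-linear. If $\sigma$ is a non-zero rational section of $M$, then (3.2) says that
$$\text{every section of }3K+\alpha\text{ is a }\mathbb C(Z)\text{-multiple of }\theta\,h^*\sigma.\tag{3.4}$$

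**Step 3. The case $g(F')\ge1$.**

By (b), (c) and Corollary 1.2, the sheaf $a'_*\mathcal O(K_X+h^*M+\gamma)$ is $IT_0$. The trace splits it into the direct image of $\mathcal O(K_Z+M+\gamma)$ and a trace-zero part. Put $\Phi=h^{-1}(F')$. It is a union of smooth curves of genus at least two, of total degree $d\ge2$ over $F'$. Riemann–Roch and the Hurwitz formula give
$$0<h^0(F',K_{F'}+M)<h^0(\Phi,K_\Phi+h^*M).$$
So both summands are non-zero, and both have non-zero sections. We get two non-zero sections of $3K+\alpha$, exactly one of which has zero trace. This contradicts (3.4).

**Step 4. The case $F'\cong\mathbb P^1$.**

Here $H^0(Z,K_Z+\gamma)=0$, so $\theta$ has zero trace. By (3.4),
$$\text{every section of }3K+\alpha\text{ has zero trace.}\tag{3.5}$$

**Claim 1.** *There is no $\mathbb Q$-divisor $\Xi\ge0$ on $Z$ such that $h^*\Xi\le D$, the class $M+\Xi$ is nef and big, and $(M+\Xi)\cdot F'>1$.*

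Suppose there is one. We may assume that it has simple normal crossing support. The divisor $K_Z+M+\lceil\Xi\rceil+\gamma$ has non-negative degree on $F'$. By Corollary 1.2 it has a non-zero section.

The pair $(Z,\lceil\Xi\rceil-\Xi)$ is klt. So $h^*(K_Z+\lceil\Xi\rceil-\Xi)=K_X+G$, where all coefficients of $G$ are less than one. The pull-back of our section therefore has poles bounded by $\lfloor G+h^*\Xi\rfloor\le D$. It is a section of $3K+\alpha$ with non-zero trace, contrary to (3.5). This proves Claim 1.

Taking $\Xi=0$ shows that $m\le1$.

*Suppose $m=0$.* The image of the pull-back of $\mathbb H_i$ in $R^1f_*\mathbb C$ is a complex sub-variation. By 1.4 it determines a non-zero direct summand $\mathcal V_i$ of $f_*\omega_X$, which is generically generated by $\mathcal G_i$. By Step 1, the generic fiber of $\mathcal V_i$ lies in a single $\mathbb C(Z)$-line of rational $n$-forms.

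By (c) and Corollary 1.2, $\mathcal V_i\otimes\mathcal O(M+\gamma)$ has a non-zero section. So (3.4) shows that the line is the same for all $i$. The $\mathcal V_i$ together generate $f_*\omega_X$ generically. Hence the canonical map of $F$ factors through $F'$, and $d=2$.

The covering involution splits the $IT_0$ sheaf $a'_*\mathcal O(3K+\alpha)$ into two eigensheaves. Both are non-zero, since $3K_F$ is very ample. So both have non-zero sections. Their ratio is anti-invariant, which contradicts (3.2).

*Suppose finally that $m=1$.* Then $M$ is nef and big.

**Claim 2.** *If $E$ is a horizontal component of $D$, then $\Gamma=h(E)$ is contained in some $N_i$.*

Suppose not. We may assume that $E$ and $\Gamma$ are smooth. By (a) and Corollary 1.2, there is $0\neq\rho\in H^0(\Gamma,K_\Gamma+M+\gamma)$. Since $H^1(K_X+h^*M+\gamma)=0$, the pull-back of $\rho$ to $E$ is the residue of a section
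$$s\in H^0(K_X+E+h^*M+\gamma)\subset H^0(3K+\alpha).$$
The trace of $s$ has residue $\deg(E/\Gamma)\,\rho\neq0$ along $\Gamma$. This contradicts (3.5) and proves Claim 2.

**Claim 3.** *Let $\Gamma\subset Z$ be a horizontal prime divisor dominated by a component of $\operatorname{div}\theta+D$. Then exactly one prime divisor $E$ dominates $\Gamma$. Some section of $3K+\alpha$ does not vanish along $E$, and*
$$\operatorname{ord}_E(\operatorname{div}\theta+D)\ge\operatorname{ord}_Eh^*\Gamma.$$

For each prime divisor $E$ dominating $\Gamma$, put
$$n_E=\operatorname{ord}_E(\operatorname{div}\theta+D),\qquad e_E=\operatorname{ord}_Eh^*\Gamma.$$
If none of these $E$ lies in $D$, put $\Delta=2\operatorname{div}\theta$. Otherwise use Claim 2 to choose $i$ with $\Gamma\subset N_i$, and put $\Delta=\frac23\operatorname{div}(\theta\tau_i)$. In the second case, (3.3) gives $\operatorname{ord}_E\Delta\ge\frac23(n_E+e_E)$. In both cases $\Delta\equiv2K$, and $\operatorname{ord}_E\Delta>1$ whenever $n_E>0$.

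Choose $E$ with $n_E>0$. Lemma 2.4 gives a section $s$ of $3K+\alpha$ that does not vanish along $E$. Write $s=u\,\theta\,h^*\sigma$ as in (3.4), where $\sigma$ generates $M$ at the generic point of $\Gamma$. Along any $E'$ dominating $\Gamma$, the order of $s$ is $e_{E'}\operatorname{ord}_\Gamma u+n_{E'}$. Taking $E'=E$ gives $\operatorname{ord}_\Gamma u<0$. Hence $n_{E'}\ge e_{E'}$ for every $E'$. So Lemma 2.4 applies to every prime divisor dominating $\Gamma$.

Suppose there are two of them, $E$ and $E'$, with $\operatorname{ord}_{E'}\Delta\ge\operatorname{ord}_E\Delta$. Lemma 2.4 gives a section $s$ vanishing along $E'$ but not along $E$. It also gives a section $s'$ not vanishing along $E'$. Then $s/s'$ has positive order along $E'$ and non-positive order along $E$. This is impossible for an element of $\mathbb C(Z)$. Claim 3 is proved.

The divisor $D$ has a horizontal component. Otherwise (3.3) would give $4g(F)-4=d$, whereas Claim 3, applied to a horizontal component of $\operatorname{div}\theta$, would give $2g(F)-2\ge d$. Fix a horizontal component $E$ of $D$, and put $\Gamma=h(E)$.

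By Claim 3 and (3.3), the horizontal parts of $\operatorname{div}\theta$ and $\operatorname{div}\tau_1$ agree with those of pull-backs of $\mathbb Q$-divisors on $Z$. Trivialize $\beta-2\gamma$ at the generic point of $Y$, and regard $w=\tau_1/\theta^2$ as a rational function on $X$. For suitable $k>0$, the divisor of $w^k$ on the generic fiber of $f$ is the pull-back of a divisor of degree zero on the generic fiber of $f'$. That curve has genus zero, so the latter divisor is principal. Since $\mathbb C(Y)\subset\mathbb C(Z)$, it follows that $w^k\in\mathbb C(Z)$. Thus
$$\operatorname{div}\tau_1-2\operatorname{div}\theta=h^*\Xi_0$$
for some $\mathbb Q$-divisor $\Xi_0$ on $Z$.

By Claim 3, choose a section $s=u\,\theta\tau_1$ of $3K+\alpha$, with $u\in\mathbb C(Z)$, that does not vanish along $E$. By (3.3),
$$\tfrac23\operatorname{div}s=D+h^*\Xi,\qquad \Xi=\tfrac23\operatorname{div}u+\operatorname{div}\sigma_1+N_1-\tfrac13\Xi_0 .$$
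It follows that $\Xi\equiv M$, that $D+h^*\Xi\ge0$, and that $\operatorname{ord}_\Gamma\Xi<0$.

After blowing up $Z$, we can write $\Xi=\Xi^+-\Xi^-$, where $\Xi^+$ and $\Xi^-$ are effective with disjoint supports. Then $h^*\Xi^-\le D$. The class $M+\Xi^-\equiv\Xi^+$ is nef. Indeed, a curve not contained in $\Xi^-$ meets both $M$ and $\Xi^-$ non-negatively, and a curve contained in $\Xi^-$ is disjoint from $\Xi^+$. The class is big because $M$ is big. Finally, $(M+\Xi^-)\cdot F'>1$, since $\Gamma$ is a horizontal component of $\Xi^-$.

This contradicts Claim 1, and Theorem 1 is proved. ∎

*Proof of Corollary 2.* In fiber dimension zero this is the theorem of [JLT]. In fiber dimension one, choose $\gamma\in V^0(\omega_X)$. Multiplication by the $(m-3)$-th power of a non-zero section of $K+\gamma$ embeds $H^0(3K+\alpha-(m-3)\gamma)$ in $H^0(mK+\alpha)$. Now apply Theorem 1. ∎
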